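\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title{Nonsymmetric Baker--Akhiezer Functions and Cherednik Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every reduced root system and $t=q^{-m}$, with $m$ a positive integer
multiplicity, we construct joint eigenfunctions of the Cherednik operators which
depend on a free spectral parameter and are finite sums of exponentials. They are
characterized by their Newton polytope and by linear conditions along the extended
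Shi arrangement, and they are self-dual. Earlier explicit formulas of this kind
concerned type $A$. We deduce a Weyl-type formula, with a bounded number of terms,
for all nonsymmetric Macdonald polynomials at $t=q^m$. In the simply laced case we
also obtain finite eigenfunctions for the $SL_2(\mathbb Z)$-twists of the
Cherednik operators.
\end{abstract}

\maketitle

\section{Introduction}

The Cherednik operators $Y^\lambda$ are commuting difference-reflection operators
attached to a root system $R$ and parameters $q,t$. Their polynomial eigenfunctions
are the nonsymmetric Macdonald polynomials \cite{Ch1,M}. Symmetric combinations of
the $Y^\lambda$ act on invariant functions as the Macdonald operators. The aim of
this paper is to solve the eigenvalue problem for the $Y^\lambda$ themselves in
finite terms, with a free eigenvalue, when $t$ is a negative integer power of $q$.

For the Macdonald operators such a solution is known. It is the Baker--Akhiezer (BA)
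function: a plane wave times a Laurent polynomial, determined by its Newton polytope
and finitely many linear conditions. It appeared in the differential setting in
\cite{CV}. Etingof and Styrkas \cite{ES} constructed it for the Macdonald operators
of type $A$, and Chalykh \cite{C} did so for all root systems. A twisted version is
due to Chalykh and Etingof \cite{CE}.

Less is known in the nonsymmetric case. The eigenvalue problem for the $Y^\lambda$
corresponds to the quantum affine KZ equations \cite{St1}, which have self-dual
power series solutions \cite{vMS,St2}. Stokman \cite{St2} relates the associated
symmetric series to the BA function. One can pass back to the $Y^\lambda$ by
operators with rational coefficients, but this does not directly give polynomiality,
a Newton polytope or a characterization by linear conditions. The problem of a
nonsymmetric BA function has recently been taken up, in type $A$, by Mironov,
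Morozov and Popolitov. In \cite{MMP3} they found the finite sums for two variables by
continuing explicit formulas for the polynomials, and they pursued the subject in
\cite{MMP4}. In \cite{MMP1,MMP2} they studied twisted Cherednik systems and their
eigenfunctions labelled by compositions. As far as we know, the problem has remained
open for general root systems.

Our answer takes the following form. A nonsymmetric BA function is a collection
$$\psi_w(x,z)=q^{(wz,x)}\cdot(\text{a Laurent polynomial in }q^x),\qquad w\in W,$$
indexed by the Weyl group and subject to the gluing conditions
$$\psi_w=\psi_{s_\alpha w}\quad\text{for}\quad(\alpha,x)=1-m_\alpha,\dots,m_\alpha,
\qquad\alpha>0.$$
These hyperplanes form the extended Shi arrangement. Together with a condition on the
exponents, the gluing determines $\psi$ up to a factor, and $\sum_w\psi_w$ is an
eigenfunction of all the $Y^\lambda$ (Theorem \ref{exist}). After normalization,
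$\psi$ is entire in $z$, and interchanging $x$ and $z$ gives the BA function of the
dual root system (Theorem \ref{dual}). At lattice values of $z$, the sum and the
alternating sum of the $\psi_w$ give the nonsymmetric Macdonald polynomials at
$t=q^{-m}$ and at $t=q^{m}$, respectively (Theorem \ref{weyl}). Finally, the gluing
conditions are compatible with Cherednik's action of $SL_2(\mathbb Z)$. This yields
finite eigenfunctions, with a free eigenvalue, for twists of every rational slope
(Theorem \ref{twist}).

Several of our tools are borrowed. We use three techniques from \cite{C}: a lower
bound for supports, the removal of unwanted terms by a polynomial in the operator
(a discrete form of Berest's formula \cite{Be}), and reduction to an edge of the
polytope. The gluing conditions are a $q$-analogue of the $\mathbb CW$-valued
quasi-invariants of Berest and Chalykh \cite{BC}. The intertwining operators of
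Sections 5 and 6 have differential precursors in \cite{CGV} and in the nonsymmetric
shift operators of Opdam and Toledano Laredo \cite{OT}. Self-duality of the series
solutions is known \cite{vMS,St2}, but our proof for $\psi$ does not use it.

Here is the plan of the paper. Section 2 shows that the Cherednik operators respect
the gluing conditions. Uniqueness and existence of $\psi$ are proved in Section 3,
and duality in Section 4. Section 5 contains the Weyl formula, and Section 6 treats
the twisted operators. In that last section $R$ is simply laced and we prove
existence only. Non-reduced root systems are not considered.

\section{Cherednik operators and the Shi arrangement}

\subsection{Notations}
Let $R$ be a reduced irreducible root system spanning a Euclidean space $V$. It has
positive roots $R_+$, simple roots $\alpha_1,\dots,\alpha_n$, highest root $\theta$
and Weyl group $W$. The root, weight, coroot and coweight lattices are
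$Q,P,Q^\vee,P^\vee$.

The number $q\in\mathbb C^\times$ is not a root of unity. We fix $\log q$ and put
$$[u]=q^{u/2}-q^{-u/2},\qquad X^\mu=q^{(\mu,x)},\qquad x\in V_{\mathbb C}.$$
An affine root $a=\alpha+r$, with $\alpha\in R$ and $r\in\mathbb Z$, is the function
$(\alpha,x)+r$. We write $X^a=q^{a(x)}$ and denote by $s_a$ the reflection in the
hyperplane $a=0$. The simple affine roots $a_0=1-\theta$ and $a_i=\alpha_i$ cut out
the fundamental alcove $A$, and $s_i=s_{a_i}$.

The group $\widehat W=W\ltimes P^\vee$ acts on functions by $(gf)(x)=f(g^{-1}x)$.
We write $t(\lambda)$ for the translation by $\lambda$, $\bar g$ for the linear part
of $g$, and $\Omega$ for the stabilizer of $A$. For $y\in V_{\mathbb C}$, let
$\chi_y$ be the character $\lambda\mapsto q^{-(\lambda,y)}$ of $P^\vee$.

\subsection{Cherednik operators}
The facts in this subsection and the next can be found in \cite[Chapters 3--5]{M}.
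Given $W$-invariant parameters $k_\alpha$, with $t_\alpha=q^{k_\alpha}$, put
$$T_i=q^{k_i/2}+\frac{[a_i+k_i]}{[a_i]}(s_i-1),\qquad 0\le i\le n,$$
where $k_i$ is the parameter of the linear part of $a_i$. For a reduced expression
$g=\pi s_{i_1}\cdots s_{i_l}$ with $\pi\in\Omega$, the operator
$T_g=\pi T_{i_1}\cdots T_{i_l}$ depends only on $g$.

The operators $Y^\lambda=T_{t(\lambda)}$, for dominant $\lambda\in P^\vee$, commute,
and $\lambda\mapsto Y^\lambda$ extends to a homomorphism on $P^\vee$. Moving the
reflections to the left gives, for dominant $\lambda$,
\begin{equation}\label{YG}
Y^\lambda=t(\lambda)\prod_aG_a,\qquad
G_a=q^{k_\alpha/2}s_a+\frac{[a-k_\alpha]}{[a]}(1-s_a).
\end{equation}
The product is taken in a suitable order over $a=\alpha+r$ with $\alpha>0$ and
$0\le r<(\alpha,\lambda)$.

\subsection{Nonsymmetric Macdonald polynomials}\label{pol}
For $\mu\in P$ let
$$\rho_k(\mu)=\frac12\sum_{\alpha>0,\ (\alpha,\mu)>0}k_\alpha\alpha
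-\frac12\sum_{\alpha>0,\ (\alpha,\mu)\le0}k_\alpha\alpha.$$
The $Y^\lambda$ act on the span of the $X^\mu$, $\mu\in P$. The action is triangular
for an order with finite lower intervals, and the diagonal entries are
$\chi_{\mu+\rho_k(\mu)}(\lambda)$.

Let $k$ be integral, and suppose that no other weight gives the same vector
$\mu+\rho_k(\mu)$. Then the joint eigenspace with this eigenvalue is a line. It is
spanned by the nonsymmetric Macdonald polynomial
$E_\mu(x;k)=X^\mu+(\text{lower terms})$.

\subsection{Gluing conditions in case $k=-m$}
Fix $W$-invariant integers $m_\alpha\ge1$. From now on $k=-m$ unless we say otherwise.

For $z\in V_{\mathbb C}$, let $\FF_z$ be the space of collections $f=(f_w)_{w\in W}$
of finite sums
$$f_w(x)=\sum_{\nu\in P}f_{w,\nu}\,q^{(w(z+\nu),x)}.$$
Put $f[\nu]=(f_{w,\nu})_w\in\mathbb C^W$ and $\supp f=\{\nu: f[\nu]\ne0\}$.

Functions of $x$ act on collections componentwise. The group $\widehat W$ acts by
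$(gf)_{\bar gw}=f_w\circ g^{-1}$, and this action preserves supports. Thus the
Cherednik operators act on collections once rational coefficients are allowed. The maps
$$\Sigma_+f=\sum_wf_w,\qquad\Sigma_-f=\sum_w\det(w)f_w$$
satisfy $\Sigma_+g=g\Sigma_+$ and $\Sigma_-g=\det(\bar g)\,g\Sigma_-$.

Let
$$\mathcal S=\{\alpha-j:\ \alpha>0,\ 1-m_\alpha\le j\le m_\alpha\},\qquad
\delta(x)=\prod_{a\in\mathcal S}[a].$$
In each direction $\alpha$, the hyperplanes of $\mathcal S$ are the $2m_\alpha$ affine
root hyperplanes nearest to $A$, with $m_\alpha$ on either side. Define
$$\MM_z=\{f\in\FF_z:\ (1-s_a)f\in(1-X^a)\FF_z\ \text{ for all }a\in\mathcal S\}.$$
This space is the direct sum of its parts supported in the cosets of $Q$. Roots are
primitive vectors of $Q$, so on each part the definition is equivalent to
\begin{equation}\label{glue}
f_w=f_{s_\alpha w}\quad\text{for}\quad(\alpha,x)=j,\qquad
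\alpha>0,\quad1-m_\alpha\le j\le m_\alpha.
\end{equation}

\begin{prop}\label{inv}
The space $\MM_z$ is preserved by $\Omega$, by $T_0,\dots,T_n$ and by the $X^\mu$,
$\mu\in P$. In particular, it is preserved by the Cherednik operators.
\end{prop}

\begin{proof}
For $X^\mu$ the claim follows from $s_aX^\mu s_a\equiv X^\mu$ modulo $1-X^a$.

For the other operators we work in one coset of $Q$. If $f$ is glued along a
hyperplane $H$, then $gf$ is glued along $gH$. This settles $\Omega$, which permutes
the hyperplanes of $\mathcal S$.

Now fix $i$. The hyperplanes of $\mathcal S$ parallel to the wall $a_i=0$ are $a_i=j$,
$1-m_i\le j\le m_i$; this holds for $i=0$ as well. The wall is one of them, so
$T_if\in\FF_z$. The wall is also the only affine root hyperplane separating $A$ from
$s_iA$. Hence $s_i$ permutes the remaining hyperplanes of $\mathcal S$, and $T_if$ is
glued along those.

For the parallel hyperplanes put $d=f_w-f_{\bar s_iw}$. The corresponding difference
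for $T_if$ is
$$q^{-m_i/2}d(x)-\frac{[a_i-m_i]}{[a_i]}\bigl(d(x)+d(s_ix)\bigr).$$
At $a_i=j$ with $0<|j|<m_i$, both $d(x)$ and $d(s_ix)$ vanish. At $a_i=m_i$, both
$d(x)$ and the fraction vanish. At $a_i=0$, the even function $d(x)+d(s_ix)$ has a
double zero. So the expression vanishes in each case.
\end{proof}

\section{Baker--Akhiezer functions for Cherednik operators}

Put $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$ and
$$\NN=\Bigl\{\sum_{\alpha>0}l_\alpha\alpha:\ |l_\alpha|\le m_\alpha/2\Bigr\}.$$
Call $\xi\in V$ \emph{generic} if $(\xi,\nu)\ne0$ for all nonzero $\nu\in P$. The
maximum of $(\xi,\cdot)$ on $\NN$ is then attained only at the vertex
$\rho_\xi=\frac12\sum_{(\alpha,\xi)>0}m_\alpha\alpha$.

Call $z$ \emph{$\beta$-regular} if $q^{(\beta^\vee,z)}\notin q^{\mathbb Z}$, and
\emph{regular} if this holds for all roots $\beta$. Call $z$ \emph{very general} if
the characters $\chi_{w(z+\kappa)}$, $(w,\kappa)\in W\times P$, are pairwise distinct.
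Very general points are dense and regular.

\subsection{Definition and uniqueness}

\begin{definition}
A \textbf{nonsymmetric BA function} with spectral parameter $z$ is a nonzero
$\psi\in\MM_z$ such that
\begin{equation}\label{def}
\supp\psi\subset\NN\cap(\rho+Q),\qquad\psi_{w,\rho}=0\quad\text{for }w\ne1.
\end{equation}
\end{definition}

\begin{prop}\label{uniq}
Let $z$ be regular. If $f\in\MM_z$ is supported in $\NN$ and $f[\rho]=0$, then $f=0$.
Hence a nonsymmetric BA function is unique up to a factor.
\end{prop}

We first write \eqref{glue} in terms of coefficients. Let $\alpha=w\beta>0$, and
substitute $w^{-1}x=y+j\beta^\vee/2$ with $y\perp\beta$. The exponentials in $y$
separate the \emph{$\beta$-strings} $\sigma=\nu_0+\mathbb Z\beta$. Each string gives
\begin{equation}\label{str}
\sum_{\nu\in\sigma}\bigl(f_{w,\nu}\,q^{jp_\nu}-f_{ws_\beta,\nu}\,q^{-jp_\nu}\bigr)=0,
\qquad p_\nu=\tfrac12(\beta^\vee,z+\nu),
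\end{equation}
for $1-m_\beta\le j\le m_\beta$. This is a Vandermonde system with nodes
$q^{\pm p_\nu}$.

\begin{lemma}\label{string}
Let $z$ be $\beta$-regular and $f\in\MM_z$. Any $\beta$-string that meets $\supp f$
meets it in at least $m_\beta+1$ points.
\end{lemma}

\begin{proof}
The nodes are distinct and there are $2m_\beta$ equations. So a nonzero solution of
\eqref{str} has at least $2m_\beta+1$ nonzero entries, and each $\nu$ accounts for at
most two of them.
\end{proof}

\begin{lemma}\label{width}
Let $S\subset P$ be finite and nonempty, and let $R'\subset R_+$. Suppose that, for
each $\beta\in R'$, every $\beta$-string that meets $S$ meets it in more than
$m_\beta$ points. Then for every $\xi\in V$
$$\max_{\nu\in S}(\xi,\nu)-\min_{\nu\in S}(\xi,\nu)\ \ge\
\sum_{\beta\in R'}m_\beta|(\xi,\beta)|.$$
\end{lemma}

\begin{proof}
For $\eta\in V$, the function $s\mapsto\max_{\nu\in S}(\eta+s\xi,\nu)$ is convex and
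piecewise linear. The total increase of its slope is the left-hand side.

If $\beta\in R'$ and $(\xi,\beta)\ne0$, then $\eta+s\xi\perp\beta$ for exactly one $s$.
At that value, the set of maximizers contains the intersection of $S$ with a
$\beta$-string. So the slope jumps there by at least $m_\beta|(\xi,\beta)|$. For general
$\eta$ these values of $s$ are distinct.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniq}]
Suppose $f\ne0$. Apply the two lemmas with $R'=R_+$ and $\xi$ generic dominant. The
lower bound equals the width of $\NN$ in the direction $\xi$. Therefore $\supp f$
contains $\rho$.
\end{proof}

\subsection{Existence}
The next lemma describes the action on extreme coefficients.

\begin{lemma}\label{lead}
Let $\xi$ be generic, $\nu\in P$ and $f\in\MM_z$. Suppose that
$(\xi,\cdot)\le(\xi,\nu)$ on $\supp f$. Then the same holds on $\supp Y^\lambda f$, and
$(Y^\lambda f)[\nu]=L^\lambda f[\nu]$ for a matrix $L^\lambda$ independent of $f$.
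These matrices commute, and their diagonal entries are
$$L^\lambda_{w,w}=\chi_{w(z+\nu-\rho_\xi)}(\lambda).$$
An off-diagonal entry $L^\lambda_{w,w'}$ vanishes unless $(w\xi,\rho)>(w'\xi,\rho)$.
\end{lemma}

\begin{proof}
Call $(\xi,\nu)$ the height of $\nu$. In the component $w$, multiplication by
$X^\alpha$ changes the height by $(w\xi,\alpha)$. Expand every fraction, in each
component, as a series of terms of decreasing height. Then $T_i^{\pm1}$, $G_a$ and the
elements of $\widehat W$ do not raise the height. Their action on the top coefficient
is multiplicative, so it suffices to take $\lambda$ dominant.

For a factor of \eqref{YG} we have
$$(G_af)_w=\frac{[a+m_\alpha]}{[a]}\,f_w+
\Bigl(q^{-m_\alpha/2}-\frac{[a+m_\alpha]}{[a]}\Bigr)(s_af)_w.$$
The fraction has leading term $q^{\pm m_\alpha/2}$, where $\pm$ is the sign of
$(w\xi,\alpha)$. So the second summand affects the top coefficient only if
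$(w\xi,\alpha)>0$, and in that case $(w\xi,\rho)>(s_\alpha w\xi,\rho)$.

The diagonal terms of the factors $G_a$ multiply to $q^{(\lambda,w\rho_\xi)}$. The
translation $t(\lambda)$ contributes $q^{-(\lambda,w(z+\nu))}$.
\end{proof}

\begin{lemma}\label{spec}
For very general $z$, the Cherednik operators are simultaneously diagonalizable on
$\MM_z$. Each joint eigenvalue has the form $\chi_{w(z+\kappa)}$, $\kappa\in P$, and has
multiplicity one. The support of the corresponding eigenvector has convex hull
$\NN+\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{lead}, the $Y^\lambda$ do not enlarge the convex hull of a support. So
they act locally finitely.

Let $f\ne0$ be a joint generalized eigenvector, and let $\nu(\xi)$ maximize
$(\xi,\cdot)$ on $\supp f$. Then $f[\nu(\xi)]$ is a generalized eigenvector of the
$L^\lambda$. So the eigenvalue is $\chi_{w(z+\kappa)}$ for some $w$, with
$\kappa=\nu(\xi)-\rho_\xi$. Since $z$ is very general, the pair $(w,\kappa)$ depends
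only on the eigenvalue, and not on $\xi$ or $f$.

It follows that the convex hull of $\supp f$ is $\NN+\kappa$. Hence
$f\mapsto f[\rho+\kappa]$ embeds the generalized eigenspace into a joint generalized
eigenspace of the $L^\lambda$. The latter is a line, because the diagonal characters
are distinct.
\end{proof}

\begin{theorem}\label{exist}
For every regular $z$ there is a unique nonsymmetric BA function with
$\psi_{1,\rho}=1$. Its coefficients are rational functions of the
$q^{(\alpha^\vee,z)}$, and
\begin{equation}\label{eig}
Y^\lambda\psi=q^{-(\lambda,z)}\psi,\qquad\lambda\in P^\vee.
\end{equation}

For very general $z$, it is a nonzero multiple of
\begin{equation}\label{kill}
\prod_y\bigl(Y^{\lambda_y}-\chi_y(\lambda_y)\bigr)f^0,\qquad
f^0_1=q^{(z-\rho,x)}\delta(x),\quad f^0_w=0\ \ (w\ne1).
\end{equation}
Here $y\ne z$ runs over the vectors $w(z+\kappa)$ with $w\in W$ and
$\kappa\in Q\cap(\NN-\rho)$, and $\lambda_y$ is any coweight with
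$\chi_y(\lambda_y)\ne\chi_z(\lambda_y)$.
\end{theorem}

\begin{proof}
Let $z$ be very general. All components of $f^0$ vanish on the hyperplanes of
$\mathcal S$, so $f^0\in\MM_z$. Its support lies in $(2\NN-\rho)\cap(\rho+Q)$, and so do
the supports of its eigencomponents. By Lemma \ref{spec}, their eigenvalues are
$\chi_{w(z+\kappa)}$ with $\kappa\in Q$ and $\NN+\kappa\subset2\NN-\rho$. The last
inclusion means $\kappa\in\NN-\rho$. Thus \eqref{kill} satisfies \eqref{eig}.

Now take $\xi$ dominant. The vector $f^0[\rho]$ is a nonzero multiple of the unit
vector at $w=1$. By Lemma \ref{lead}, this unit vector is an eigenvector of the
$L^\lambda$ with eigenvalue $\chi_z$. So the coefficient of \eqref{kill} at $\rho$ is
again a nonzero multiple of it. By Lemma \ref{spec}, the support of \eqref{kill} lies
in $\NN$. This proves the theorem for very general $z$.

In general, \eqref{def}, \eqref{str} and $\psi_{1,\rho}=1$ form a finite inhomogeneous
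linear system. After multiplying \eqref{str} by $q^{j(\beta^\vee,z)/2}$, its entries are
Laurent polynomials in the $q^{(\alpha^\vee,z)}$. By Proposition \ref{uniq}, its matrix
has full column rank at every regular $z$. The system is solvable on a dense set, so
the minors of the augmented matrix of the next order vanish identically.

Hence the system is solvable at every regular $z$. By Cramer's rule the solution is
rational and has no pole there. Equation \eqref{eig} extends by continuity.
\end{proof}

\section{Symmetry between $x$ and $z$}

\subsection{Rank one}
Let $\beta>0$, and write $m=m_\beta$ and $\zeta=(\beta^\vee,z)$. An edge of $\NN$ parallel
to $\beta$ has the form $[v-m\beta,v]$ with $(\beta^\vee,v)=m$.

Given $w$ with $w\beta>0$, put $A_i=\psi_{w,v-i\beta}$ and
$B_i=\psi_{ws_\beta,v-i\beta}$. On this edge, \eqref{str} is the same as in rank one:
\begin{equation}\label{edge}
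\sum_{i=0}^m\bigl(A_iq^{jp_i}-B_iq^{-jp_i}\bigr)=0,\qquad
p_i=\frac{\zeta+m}2-i,\qquad1-m\le j\le m.
\end{equation}

\begin{lemma}\label{rank1}
Let $z$ be $\beta$-regular.

\noindent(i) All $A_i,B_i$ are linear combinations of $A_0,B_0$. The coefficients
depend only on $\zeta$, and they become entire after multiplication by
$\prod_{j=1}^m[\zeta-j]$.

\noindent(ii) If $B_0=0$, then
$$A_m=q^{m/2}\,\frac{\prod_{j=0}^{m-1}[-\zeta-j]}{\prod_{j=1}^m[\zeta-j]}\,A_0.$$
\end{lemma}

\begin{proof}
Consider the system $\sum_sc_sq^{js}=0$, $1-m\le j\le m$, with $2m+1$ distinct nodes
$q^s$. By Lagrange interpolation, its solutions are the multiples of
$$c_s=q^{-s/2}\prod_{s'\ne s}[s-s']^{-1}.$$

For $B_0=0$ we apply this with $s=p_0,\dots,p_m,-p_1,\dots,-p_m$. Comparing $s=p_m$
with $s=p_0$ gives (ii). Up to entire nowhere vanishing factors, we have
$$A_i\sim\prod_{j=-i}^{m-i-1}[\zeta+j]^{-1},\qquad
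B_i\sim\prod_{j=-i}^{m-i}[\zeta+j]^{-1},$$
where $i\ge1$ in the second formula. This gives (i) when $B_0=0$. The case $A_0=0$ is
symmetric, and the general solution is a sum of these two.
\end{proof}

\begin{example}
Let $R=A_1$ and $m=1$, and put $u=(\alpha,x)$ and $\zeta=(\alpha^\vee,z)$. The BA function
with $\psi_{1,\rho}=[\zeta-1]$ is
$$\psi_1=q^{u\zeta/2}\bigl([\zeta-1]\,q^{u/2}-q^{1/2}[\zeta]\,q^{-u/2}\bigr),\qquad
\psi_s=-[1]\,q^{-u\zeta/2}q^{(u+\zeta)/2}.$$
The two components agree at $u=0$ and $u=1$. Each is symmetric in $u$ and $\zeta$.
\end{example}

\subsection{Normalization}

\begin{definition}
The \textbf{normalized} nonsymmetric BA function $\psi(x,z)$ is the one with
$$\psi_{1,\rho}=\Delta(z):=\prod_{\alpha>0}\prod_{j=1}^{m_\alpha}[(\alpha^\vee,z)-j].$$
\end{definition}

We write $\psi^\vee,\Delta^\vee,\NN^\vee,\rho^\vee$ for the objects attached to $R^\vee$
with $m_{\alpha^\vee}=m_\alpha$.

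\begin{prop}\label{entire}
(i) The coefficients of the normalized BA function are finite linear combinations of
the $q^{(\kappa,z)}$, $\kappa\in\rho^\vee+Q^\vee$. In particular, $\psi$ is defined and
satisfies \eqref{glue} and \eqref{eig} for all $z$.

\noindent(ii) For $\beta>0$ and $1-m_\beta\le j\le m_\beta$, we have
$\psi_w=\psi_{ws_\beta}$ on the hyperplane $(\beta^\vee,z)=j$.
\end{prop}

\begin{proof}
By Theorem \ref{exist}, poles can occur only along hyperplanes $D$ on which some
$q^{(\beta^\vee,z)}$, $\beta>0$, is a power of $q$. Let $z_0\in D$ be regular for all
positive roots other than $\beta$. Such points are dense in $D$.

A reduced expression for the longest element of $W$ gives a path along edges of $\NN$
from $\rho$ to $-\rho$. Its steps are the vectors $-m_\alpha\alpha$, one for each
$\alpha>0$. Let $e=[v-m_\beta\beta,v]$ be the edge of this path parallel to $\beta$. We
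need two observations.

(a) Lemma \ref{rank1}(i), applied to the earlier edges, shows that $\psi[v]/\Delta$ is
holomorphic near $z_0$. Applied to $e$, it then shows that all coefficients of $\psi$ on
$e$ are holomorphic near $z_0$.

(b) Let $f\in\MM_{z_0}$ be nonzero and supported in $\NN+\mathbb R\beta$. Then $\supp f$
meets the line through $e$. To see this, choose $\xi\perp\beta$ whose maximum on $\NN$ is
attained exactly on $e$. Apply Lemmas \ref{string} and \ref{width} with
$R'=R_+\setminus\{\beta\}$; the lower bound is again the full width of $\NN$.

Suppose that $\psi$ has a pole along $D$. At a suitable $z_0$, its leading Laurent
coefficient is a nonzero element of $\MM_{z_0}$ supported in $\NN$. By (a) its support
misses $e$, contradicting (b). So there are no poles, and (i) follows.

For (ii), let $D$ be the hyperplane $(\beta^\vee,z)=j$, and put
$f_w=\psi_w-\psi_{ws_\beta}$ at $z=z_0$. Since $s_\beta z_0=z_0-j\beta$, the collection $f$
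lies in $\FF_{z_0}$ and is supported in $\NN\cup(\NN-j\beta)$. It satisfies
\eqref{glue}, because those conditions multiply the index on the left. By (b), it is
enough to show that $f$ has no terms on the line through $e$.

We may take $w\beta>0$, since $f_{ws_\beta}=-f_w$. The coefficients of $f_w$ on that line
are obtained from $A_i$ and $-B_i$ in \eqref{edge} by collecting terms with equal nodes.
If $|j|<m_\beta$, there are $m_\beta+1+|j|\le2m_\beta$ distinct nodes, so all these
coefficients vanish. If $j=m_\beta$, then $\Delta(z_0)=0$, and so $A_0=B_0=0$ by (a).
Only $2m_\beta-1$ nodes remain, and the conclusion is the same.
\end{proof}

\subsection{Duality}
By Proposition \ref{entire} we can write
$$\psi_w(x,z)=q^{(wz,x)}\sum_\kappa h_{w,\kappa}(x)\,q^{(\kappa,z)},$$
where each $h_{w,\kappa}$ is a Laurent polynomial with exponents in $\NN\cap(\rho+Q)$.

\begin{prop}\label{zsupp}
Only exponents $\kappa\in\NN^\vee$ occur. Moreover, $h_{1,\rho^\vee}=\Delta^\vee(x)$, and
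$h_{w,w^{-1}\rho^\vee}=0$ for $w\ne1$.
\end{prop}

\begin{proof}
Fix a generic $\eta\in V$. Among the exponents that occur for some $w$, let $\kappa$
maximize $(\eta,\kappa)$, and put $h_w=h_{w,\kappa}$.

Let $\alpha>0$ and $(\alpha,w\eta)>0$. On the hyperplane $(\alpha,x)=j$ we have
$(wz,x)-(s_\alpha wz,x)=j(w^{-1}\alpha^\vee,z)$. Comparing the top terms in $z$ in
\eqref{glue} gives, on this hyperplane,
\begin{equation}\label{deg}
\begin{aligned}
h_w&=0&&(1\le j\le m_\alpha),\\
h_w&=h_{s_\alpha w}&&(j=0),\\
h_{s_\alpha w}&=0&&(1-m_\alpha\le j\le-1).
\end{aligned}
\end{equation}

Let $S$ be the set of $\nu$ such that $X^{w\nu}$ occurs in $h_w$ for some $w$. Like
\eqref{str}, the conditions \eqref{deg} hold separately on each string in the direction
$w^{-1}\alpha$. Suppose that such a string has at most $m_\alpha$ points in $S$. The
first line of \eqref{deg} is a Vandermonde system, which forces the part of $h_w$ on
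this string to vanish. The other two lines then do the same for $h_{s_\alpha w}$.

So $S$ satisfies the hypothesis of Lemma \ref{width} with $R'=R_+$, and therefore
$\rho\in S$. This means that $q^{(\kappa,z)}$ occurs in $\psi[\rho]$, hence in $\Delta$.
The Newton polytope of $\Delta$ is $\NN^\vee$, so $\kappa$ is the vertex of $\NN^\vee$ in
the direction $\eta$. As $\eta$ was arbitrary, the first claim follows.

Now fix $w$, and choose $\eta$ with $w\eta$ dominant. Then $\kappa=w^{-1}\rho^\vee$, and
the first line of \eqref{deg} holds for all $\alpha>0$. Thus $h_w$ is divisible by
$\Delta^\vee(x)$, whose Newton polytope is all of $\NN$. So $h_w=C_w\Delta^\vee$ for a
constant $C_w$.

The coefficient of $X^{w\rho}$ in $h_w$ is the coefficient of $q^{(\kappa,z)}$ in
$\psi_{w,\rho}$. This gives $C_w=0$ for $w\ne1$. It also gives $C_1=1$, because $\Delta$
and $\Delta^\vee$ have the same leading coefficient.
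\end{proof}

\begin{theorem}[Duality]\label{dual}
The normalized BA functions of $R$ and $R^\vee$ satisfy
$$\psi_w(x,z)=\psi^\vee_{w^{-1}}(z,x),\qquad w\in W.$$
\end{theorem}

\begin{proof}
Regard $(\psi_{w^{-1}}(x,z))_w$ as a collection of functions of $z$ with spectral
parameter $x$. Its coefficient with index $(w,\nu)$ is $h_{w^{-1},w\nu}(x)$. By
Proposition \ref{entire}(ii), it satisfies the gluing conditions for $R^\vee$. By
Proposition \ref{zsupp}, it satisfies \eqref{def} for $R^\vee$ and is normalized. Now
apply Proposition \ref{uniq} for regular $x$, and extend by continuity.
\end{proof}

\begin{cor}\label{bisp}
The function $\Psi=\sum_w\psi_w$ solves the bispectral system
$$Y^\lambda_x\Psi=q^{-(\lambda,z)}\Psi\quad(\lambda\in P^\vee),\qquad
Y^\mu_z\Psi=q^{-(\mu,x)}\Psi\quad(\mu\in P),$$
where the $Y^\mu_z$ are the Cherednik operators of $R^\vee$.
\end{cor}

\section{Applications}

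\subsection{A Weyl formula for nonsymmetric Macdonald polynomials}

\begin{lemma}\label{vert}
For generic $\xi$, with $\zeta_\alpha=(\alpha^\vee,z)$,
$$\psi_{1,\rho_\xi}=
\prod_{\substack{\alpha>0\\(\alpha,\xi)>0}}\ \prod_{j=1}^{m_\alpha}[\zeta_\alpha-j]
\prod_{\substack{\alpha>0\\(\alpha,\xi)<0}}q^{m_\alpha/2}
\prod_{j=0}^{m_\alpha-1}[-\zeta_\alpha-j].$$
\end{lemma}

\begin{proof}
We may take $z$ very general. The vector $\psi[\rho_\xi]$ is an eigenvector of the
triangular matrices of Lemma \ref{lead}, and its eigenvalue $\chi_z$ occurs on the
diagonal only at $w=1$. Hence $\psi_{w,\rho_\xi}=0$ whenever $(w\xi,\rho)<(\xi,\rho)$.
In particular, $\psi_{s_\beta,\rho_\xi}=0$ if $\beta>0$ and $(\beta,\xi)>0$.

So Lemma \ref{rank1}(ii), with $w=1$, applies on every edge of a shortest path from
$\rho$ to $\rho_\xi$. Multiplying the resulting ratios gives the formula.
\end{proof}

Fix $\mu\in P$. Split $R_+$ into $R_>$ and $R_\le$ according as $(\alpha,\mu)>0$ or
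$(\alpha,\mu)\le0$. Let $M_>$ and $M_\le$ be the sums of the $m_\alpha$ over these two
sets. Put $z_\mu=\mu+\rho_m(\mu)$ and
$$c(\mu)=\prod_{\alpha\in R_>}\prod_{j=1}^{m_\alpha}[(\alpha^\vee,z_\mu)-j]
\prod_{\alpha\in R_\le}\prod_{j=0}^{m_\alpha-1}[-(\alpha^\vee,z_\mu)-j].$$

\begin{theorem}\label{weyl}
For every $\mu\in P$ we have $c(\mu)\ne0$, and
\begin{align*}
\sum_{w\in W}\det(w)\,\psi_w(x,z_\mu)&=q^{M_>/2}\,c(\mu)\,\delta(x)\,E_\mu(x;m),\\
\sum_{w\in W}\psi_w(x,z_\mu)&=q^{M_\le/2}\,c(\mu)\,E_{\mu+2\rho_m(\mu)}(x;-m).
\end{align*}
Both polynomials on the right are well defined.
\end{theorem}

\begin{proof}
Write $z=z_\mu$, and choose a generic $\xi$ with $\rho_\xi=\rho_m(\mu)$. Since
$(\beta^\vee,\rho)\ge m_\beta$ for all $\beta>0$, we have
\begin{equation}\label{off}
(\alpha^\vee,z)\ge m_\alpha+1\quad(\alpha\in R_>),\qquad
(\alpha^\vee,z)\le-m_\alpha\quad(\alpha\in R_\le).
\end{equation}
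So $c(\mu)\ne0$, and $z$ lies in the open chamber of $\xi$. In particular, $z$ determines
$\mu$, and the eigenvalue $\chi_z$ is simple for $k=m$.

It is also simple for $k=-m$. Suppose that $\kappa-\rho_m(\kappa)=z$, and let $\beta$ be a
simple root of the chamber containing $\rho_m(\kappa)$. Then
$(\beta^\vee,z)\ge1-m_\beta$ if $\beta>0$, and $(\beta^\vee,z)\ge-m_\beta$ if $\beta<0$. In
both cases \eqref{off} forces $(\beta^\vee,z)>0$. Hence $\rho_m(\kappa)=\rho_\xi$ and
$\kappa=\mu+2\rho_\xi$.

The functions $\Sigma_\pm\psi$ are Laurent polynomials with exponents in one coset of
$Q$. Their top term in the direction $\xi$ comes from $w=1$ and $\nu=\rho_\xi$. By Lemma
\ref{vert}, it equals $q^{M_\le/2}c(\mu)X^{\mu+2\rho_\xi}$. Together with \eqref{eig} and
Section \ref{pol}, this proves the second formula.

By \eqref{glue}, $\Sigma_-\psi$ is divisible by $\delta$. We have $\pi\delta=\delta$ for
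$\pi\in\Omega$, and $(s_i\delta)/\delta=[a_i+m_i]/[a_i-m_i]$. Therefore the map
$\delta^{-1}\Sigma_-$ takes $\pi$ to $\det(\bar\pi)\pi$, and takes $T_i$ to
$$q^{-m_i/2}-\frac{[a_i-m_i]}{[a_i]}-\frac{[a_i+m_i]}{[a_i]}s_i
=-\Bigl(q^{m_i/2}+\frac{[a_i+m_i]}{[a_i]}(s_i-1)\Bigr).$$
So it takes $T_g$ to $\det(\bar g)$ times the operator $T_g$ for $k=m$. For a translation
this sign is $1$.

It follows that $\delta^{-1}\Sigma_-\psi$ is a multiple of $E_\mu(x;m)$. The top term of
$\delta$ is $q^{(M_\le-M_>)/2}X^{2\rho_\xi}$, which gives the constant.
\end{proof}

\begin{cor}
Each of the polynomials $\delta(x)E_\mu(x;m)$ and $E_{\mu+2\rho_m(\mu)}(x;-m)$ has at most
$|W|\cdot|\NN\cap(\rho+Q)|$ monomials. This bound is independent of $\mu$.
\end{cor}

\subsection{An intertwining operator}
Let $\mathbb D$ be the algebra generated by $\widehat W$ and the $X^\mu$, $\mu\in P$.

\begin{cor}
There is a nonzero $S\in\mathbb D$ such that $Y^\lambda S=S\,t(\lambda)$ for all
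$\lambda\in P^\vee$.
\end{cor}

\begin{proof}
Write $\psi_{w,\nu}=\sum_\kappa c_{w,\nu,\kappa}\,q^{(\kappa,z)}$, and put
$S=\sum c_{w,\nu,\kappa}X^{w\nu}w\,t(-\kappa)$. Then $Sq^{(z,x)}=\Psi$. By Corollary
\ref{bisp}, the operator $Y^\lambda S-S\,t(\lambda)$ annihilates $q^{(z,x)}$ for all $z$,
so it is zero.
\end{proof}

\section{Twisted Cherednik operators}

In this section $R$ is simply laced and $(\alpha,\alpha)=2$, so $P^\vee=P$.

\subsection{The action of $SL_2(\mathbb Z)$}
Let $\mathbb H$ be the double affine Hecke algebra generated by $\Omega$, the $T_i$ and the
$X^\mu$, with $k=-m$. Put $\gamma(x)=q^{(x,x)/2}$. We use the following facts, due to
Cherednik (see \cite[Chapter 3]{Ch2} and \cite[Section 4.7]{M}).
\begin{itemize}
\item The map $\tau_+(h)=\gamma h\gamma^{-1}$ is an automorphism of $\mathbb H$.
\item There is an anti-involution $\varphi$ of $\mathbb H$ which fixes $T_1,\dots,T_n$ and
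interchanges $X^\mu$ with $Y^{-\mu}$.
\item The algebras $\mathbb H$ and $\mathbb D$ have the same localization with respect to
the elements $1-X^a$, where $a$ runs over the affine roots.
\end{itemize}

Put $\tau_-=\varphi\tau_+^{-1}\varphi$. For a word $g$ in $\tau_+^{\pm1}$ and
$\tau_-^{\pm1}$, the operators $g(X^\mu)$, $\mu\in P$, commute. We call them
\emph{twisted Cherednik operators}.

The same definitions at $k=0$ give automorphisms $\tau_\pm^0$ of $\mathbb D$. They act on the
elements $D(\mu,\lambda)=q^{(\mu,\lambda)/2}X^\mu t(-\lambda)$ by
$$\tau_+^0D(\mu,\lambda)=D(\mu-\lambda,\lambda),\qquad
\tau_-^0D(\mu,\lambda)=D(\mu,\lambda+\mu).$$
Hence $g^0(X^\mu)=D(r\mu,\ell\mu)$ for coprime integers $r,\ell$ depending on $g$. Every
coprime pair occurs.

\subsection{Eigenfunctions}
Consider the right ideal
$$\mathcal B=\{b\in\mathbb D:\ (1-s_a)b\in(1-X^a)\mathbb D\ \text{ for all }
a\in\mathcal S\}.$$
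Let $\mathbf e_z\in\FF_z$ have $q^{(z,x)}$ in the component $w=1$ and zero in the others.
The map $b\mapsto b\,\mathbf e_z$ identifies $\mathbb D$ with the families in $\FF_z$ having
finitely many nonzero coefficients, each a Laurent polynomial in the $q^{(\lambda,z)}$. It
identifies $\mathcal B$ with the families that lie in $\MM_z$. By Proposition \ref{inv},
$\mathcal B$ is an $(\mathbb H,\mathbb D)$-bimodule. It contains $\delta$.

\begin{prop}\label{equiv}
There are linear bijections $\tau_\pm$ of $\mathcal B$ such that
$$\tau_\pm(hbd)=\tau_\pm(h)\,\tau_\pm(b)\,\tau^0_\pm(d),\qquad
h\in\mathbb H,\ b\in\mathcal B,\ d\in\mathbb D.$$
\end{prop}

\begin{proof}
Put $\tau_+(b)=\gamma b\gamma^{-1}$. For $a=\alpha+j$ we have
$\gamma^{\mp1}s_a\gamma^{\pm1}=X^{\pm ja}s_a$, and $X^{\pm ja}\equiv1$ modulo $1-X^a$. So
$\tau_+$ and its inverse preserve $\mathcal B$.

For $\tau_-$, take $z$ very general. Using Lemma \ref{spec}, let $\Gamma$ be the operator
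on $\MM_z$ that multiplies the eigenvector with eigenvalue $\chi_y$, $y\in Wz+P$, by
$\gamma(y)$. We claim that $\tau_-(h)=\Gamma h\Gamma^{-1}$ on $\MM_z$.

To see this, make $\MM_z$ a right $\mathbb H$-module through $\varphi$. Then $X^\mu$ acts on
the eigenspace $y$ by $q^{(\mu,y)}$. Since $z$ is regular, the action extends to the
localization, and $u\in\widehat W$ maps the eigenspace $y$ to the eigenspace $u^{-1}y$.
The claim now follows from
$$\gamma^{-1}u\gamma=\frac{\gamma(u^{-1}x)}{\gamma(x)}\,u.$$
Likewise, $\tau^0_-$ is conjugation by the operator $\Gamma_0$ on $\FF_z$ that multiplies
$q^{(y,x)}$ by $\gamma(y)$.

We define $\tau_-(b)=\Gamma b\,\Gamma_0^{-1}$, that is,
$$\tau_-(b)\,\mathbf e_z=\gamma(z)^{-1}\,\Gamma(b\,\mathbf e_z).$$
It remains to check that the coefficients on the right are Laurent polynomials in the
$q^{(\lambda,z)}$. We may assume that $b\,\mathbf e_z$ is supported in one coset of $Q$.
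Its eigenvalues are then among finitely many $\chi_y$, $y=w(z+\kappa)$, with all $\kappa$
in one coset.

The ratios $\gamma(y)/\gamma(z)=q^{(\kappa,\kappa)/2}q^{(\kappa,z)}$ are monomials. The
right-hand side equals $p(Y)\,b\,\mathbf e_z$, where $p$ is any Laurent polynomial taking
these values at the points $\chi_y$. We can choose $p$ with coefficients rational in the
$q^{(\lambda,z)}$. To exclude poles, it is enough to find, for each irreducible
hypersurface, such a $p$ with coefficients in its local ring.

Suppose that two of the $\chi_y$ coincide along the hypersurface. Then their Weyl group
parts differ by a reflection $s_\beta$, and
$$y=w(z+\kappa),\qquad y'=y-(\zeta-j)\,w\beta,\qquad\zeta=(\beta,z),\quad j\in\mathbb Z,$$
with $q^{\zeta-j}=1$ on the hypersurface. So the points collide only in pairs. Choose
$\lambda\in P$ with $(\lambda,w\beta)=1$. Then
$$\frac{\chi_{y'}(\lambda)}{\chi_y(\lambda)}=q^{\zeta-j},\qquad
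\frac{\gamma(y')}{\gamma(y)}=q^{-(j+(\beta,\kappa))(\zeta-j)}.$$
The second ratio is an integer power of the first. So the divided difference for each
pair lies in the local ring, and a polynomial of degree one in $Y^\lambda$ takes the
required values on that pair. The Chinese remainder theorem now gives $p$.

The same argument applies to $\Gamma^{-1}$, so $\tau_-$ is bijective.
\end{proof}

\begin{theorem}\label{twist}
Let $g$ be a word with $g^0(X^\mu)=D(r\mu,\ell\mu)$ and $\ell\ne0$. Put
$S_g=g(\delta)\in\mathcal B$ and
$$\Psi^g(x,z)=S_g\,q^{\left((z,x)-r(x,x)/2\right)/\ell}.$$
Then
$$g(X^\mu)\,\Psi^g=q^{(\mu,z)}\,\Psi^g,\qquad\mu\in P.$$
The function $\Psi^g$ is nonzero for general $z$, and it has the form
$$\Psi^g=q^{-r(x,x)/2\ell}\sum_{w\in W}q^{(wz,x)/\ell}\,F_w(x,z),$$
where the $F_w$ are Laurent polynomials in $q^{(\nu,x)/\ell}$ and $q^{(\nu,z)/\ell}$,
$\nu\in P$.
\end{theorem}

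\begin{proof}
Apply $g$ to the identity $X^\mu\delta=\delta X^\mu$ in $\mathcal B$. By Proposition
\ref{equiv}, this gives
$$g(X^\mu)\,S_g=S_g\,D(r\mu,\ell\mu),\qquad S_g\ne0.$$
Direct substitution shows that $D(r\mu,\ell\mu)$ multiplies
$q^{((z,x)-r(x,x)/2)/\ell}$ by $q^{(\mu,z)}$. This proves the eigenvalue equation.

The form of $\Psi^g$ follows from $S_g\in\mathbb D$. Finally, distinct elements of
$\widehat W$ applied to $q^{((z,x)-r(x,x)/2)/\ell}$ give distinct exponentials in $z$, for
general $x$. So $\Psi^g$ is not identically zero.
\end{proof}

\end{document}
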